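\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large \textbf{The $N$ Cylinders Problem: Cyclic Symmetry\\[.2em]
and a Dyadic Construction}}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{minipage}[t]{.9\textwidth}{\small
\centerline{\bf Abstract}
\vskip .5cm
W. Kuperberg asked for the largest radius $R_N$ of $N$ equal non-intersecting
infinite cylinders touching the unit ball in $\mathbb{R}^3$. The known lower
bounds are of order $1/N$, and it was open whether $NR_N$ is bounded. We prove that
\[ R_N>\frac{1}{252}\,N^{-3/4}\ .\]
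For every $n\geq3$ we also find the best configuration of $2n$ cylinders with an
$n$-fold axis of symmetry. In particular, the radius $\frac18(3+\sqrt{33})$ of
Ogievetsky and Shlosman is the maximum over all configurations of six cylinders
having a symmetry of order three.
}\end{minipage}

\section{Introduction}

How thick can $N$ equal non-intersecting (open) circular cylinders of infinite
length be, if all of them touch a unit ball? This question goes back to
W.~Kuperberg, \cite{K}; see also \cite[Section 2.4]{BMP}. We write $R_N$,
$N\geq3$, for the largest possible radius.

\vskip .3cm
The obvious candidate is the ring $C_N$ of $N$ parallel cylinders, each touching
its two neighbors. Their radius is
\[
\rho_N=\frac{\sin(\pi/N)}{1-\sin(\pi/N)}\sim\frac{\pi}{N}\ .
\]
The ring is optimal for $N=3$ and, by \cite{MRS}, for $N=4$. For $N=6$, where
$\rho_6=1$, M.~Firsching \cite{F} found a configuration of radius $1.049659$.
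O.~Ogievetsky and S.~Shlosman \cite{OS1} then showed that $C_6$ can be
\textit{unlocked}: its cylinders can slide over the ball so that all their mutual
distances become positive at once. Their main theorem gives an explicit unlocking
curve of $\mathbb{D}_3$-symmetric configurations, along which the admissible
radius grows up to
\begin{equation}
r_{\mathfrak{m}}=\frac18\left(3+\sqrt{33}\right)\approx1.09307\ . \label{rm}
\end{equation}
They conjectured that $R_6=r_{\mathfrak{m}}$, and proved in \cite{OS2} that their
configuration $C_{\mathfrak{m}}$ is a local maximum. They also showed, by a
perturbative argument, that $C_{2n}$ can be unlocked for all $n\geq3$.

\vskip .3cm
More has been learned recently. Kuperberg's conjecture $R_7<1$ was proved by
I.~Mati\'c and R.~Radoi\v{c}i\'c, \cite{MR}. With A.~Spomer, they proved in
\cite{MRS} that $R_N\geq\rho_{N-1}$ for $N\geq10$; for large $N$ they use the
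dihedral family of \cite{OS1}. A.~Glazyrin \cite{G} improved many upper bounds for
small $N$, obtaining in particular $R_6<1.252$. For large $N$ the area method of
\cite{BW} gives $R_N=O(N^{-2/3})$, while all the constructions have radius of
order $1/N$. As pointed out in \cite{G}, it was not known whether $NR_N$ is
bounded, that is, whether the ring is optimal up to a constant factor.

\vskip .3cm
In the present paper we strengthen the theorem of \cite{OS1} in two ways.

\vskip .2cm
First, we extend it from $6$ to $2n$ cylinders, and replace the maximum along a
curve by the maximum over \textit{all} configurations with an $n$-fold axis. For
$n=3$ this proves the conjecture of Ogievetsky and Shlosman for configurations
with a symmetry of order three. Without the symmetry assumption the conjecture
remains open.

\vskip .2cm
Second, and this is our main result, we show that the gain over the ring, which
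is about $9\%$ in (\ref{rm}), grows at least like a power of $N$:
\[
R_N>\frac{1}{252}\,N^{-3/4}\ .
\]
So the number of cylinders of small radius $r$ which can touch the unit ball is at
least of order $r^{-4/3}$, against about $\pi/r$ in the ring.

\vskip .2cm
Both results rest on the fact that the distance between two tangent lines of the
sphere splits into two factors. In the symmetric problem one of the factors is
almost enough to get the exact bound. For large $N$ we keep one factor away from
zero by placing the directions of the lines on the teeth of a comb. The other
factor is then, up to a small error, a symplectic form, and we control it by a
parity argument with binary digits.

\vskip .2cm
The next section introduces the configuration manifold and our coordinates on it.
The two theorems are formulated in Section 3. Section 4 contains the distance
formulas. The symmetric problem is solved in Section 5, and the configurations for
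large $N$ are built in Section 6, which does not depend on Section 5. Section 7
lists what remains open.

\vskip .2cm
We close the introduction with the origins of our tools. The passage to tangent
lines and the dihedral family are taken from \cite{OS1}. Quaternions are used to
describe pairs of tangent lines in \cite{MRS}, for the purpose of upper bounds.
Alternating constrained and free digits is the idea of Ruzsa's sets without square
differences, \cite{R}. Our constraint on the digits is the classical fact that in
characteristic two an elliptic quadric is an ovoid of the symplectic quadrangle.
Self-affine and arithmetic constructions have recently given power gains in a
different question, the minimal distance problem for point-line pairs,
\cite{LZ,HPVZ,P}; these works suggested looking for such a gain here.

\section{The configuration manifold}

Let $M$ be the manifold of lines tangent to the unit sphere
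$\mathbb{S}^2\subset\mathbb{R}^3$. For a configuration
$\mathbf{m}=\{\ell_1,\dots,\ell_N\}\in M^N$ we put, as in \cite{OS1},
\[
D(\mathbf{m})=\min_{i<j}d(\ell_i,\ell_j)\ ,
\]
where $d$ is the distance between lines. A cylinder of radius $r$ touches the unit
ball iff its axis is $(1+r)\ell$ for some $\ell\in M$. Two such cylinders are
disjoint iff $(1+r)\,d(\ell,\ell')\geq2r$. Hence the largest radius allowed by
$\mathbf{m}$ is
\begin{equation}
r=\frac{D(\mathbf{m})}{2-D(\mathbf{m})}\ , \label{rD}
\end{equation}
and we have to maximize $D$. We keep the name $C_N$ for the tangent lines of the
ring; $D(C_N)=2\sin(\pi/N)$.

\vskip .2cm
Our coordinates on $M$ are the Euler angles. Let
$\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be the standard basis, with $\mathbf{e}_3$
vertical, and let $\mathsf{R}_j^{\psi}$ be the counterclockwise rotation by $\psi$
about $\mathbf{e}_j$. We set
\[
\ell(\psi,\theta,\chi)=\mathsf{R}_3^{\psi}\,\mathsf{R}_2^{\theta}\,
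\mathsf{R}_3^{\chi}\,\ell_\ast\ ,\qquad
\ell_\ast=\mathbf{e}_1+\mathbb{R}\,\mathbf{e}_3\ .
\]
This line has direction $(\sin\theta\cos\psi,\sin\theta\sin\psi,\cos\theta)$, and
$\chi$ locates its tangency point on the great circle orthogonal to that
direction. For $\theta=0$ the line depends only on $\psi+\chi$. The reflection
$\mathbf{e}_2\mapsto-\mathbf{e}_2$ takes $\ell(\psi,\theta,\chi)$ to
$\ell(-\psi,\theta,-\chi)$.

\section{Configurations with large $D(\mathbf{m})$}

We call a configuration \textit{$\mathbb{Z}_n$-symmetric} if it is invariant under
the rotation by $2\pi/n$ about some axis through the origin. For $n\geq3$ let
$x_n\in(0,1)$ be the solution of
\begin{equation}
\frac1{x^3}-\frac3x+1=\tan^2\frac{\pi}{n}\ . \label{cubic}
\end{equation}
It exists and is unique, since on $(0,1)$ the left hand side decreases from
$+\infty$ to $-1$. Put
\[
c_n=\sqrt{x_n}\ ,\qquad w_n=c_n^{-3}\cot\frac{\pi}{n}\ ,\qquad
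d_n=\frac{2}{\sqrt{1+w_n^2}}\ .
\]

\begin{theorem}
\label{Sym} Let $n\geq3$.

\vskip .2cm
\textbf{i.} There is a continuous curve $\gamma_n(c)$, $c\in[c_n,1]$, of
$\mathbb{Z}_n$-symmetric configurations in $M^{2n}$, with $\gamma_n(1)=C_{2n}$,
along which $D$ strictly increases to $d_n$ as $c$ decreases to $c_n$. It is given
by (\ref{curve1}) and (\ref{curve2}).

\vskip .2cm
\textbf{ii.} Every $\mathbb{Z}_n$-symmetric $\mathbf{m}\in M^{2n}$ satisfies
$D(\mathbf{m})\leq d_n$, with equality only if $\mathbf{m}$ is the image of
$\gamma_n(c_n)$ under an element of $O(3)$. Thus the largest radius of $2n$
cylinders in a $\mathbb{Z}_n$-symmetric configuration is exactly
\[
r_n=\left(\sqrt{1+w_n^2}-1\right)^{-1}.
\]
\end{theorem}

For $n=3$ we get $x_3=\frac12$, $w_3^2=\frac83$, $d_3^2=\frac{12}{11}$ and
$r_3=r_{\mathfrak{m}}$. By the uniqueness statement, $\gamma_3(c_3)$ is congruent
to $C_{\mathfrak{m}}$. For $n=4$ we get $x_4=1/\sqrt3$ and
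\[
r_4=\left(\sqrt{1+3\sqrt3}-1\right)^{-1}=0.67149\ldots\ ,
\]
in agreement with the numerical lower bound for $R_8$ in \cite[Table 1]{G}. As
$n\to\infty$ the ratio $r_n/\rho_{2n}$ tends to $1.0546\ldots$, so this symmetry
never gains more than a constant factor. Without it one can do much better.

\begin{theorem}
\label{Main} The sequence $NR_N$ tends to infinity. More precisely,

\vskip .2cm
\textbf{i.} For every $m\in\{1,2,4,8,\dots\}$ and every integer $L\geq m$ there is
a configuration $\mathbf{m}$ of $m^3L$ tangent lines, given by (\ref{par}) and
(\ref{lines}), with
\[
D(\mathbf{m})>\frac{1}{42\,m^2L}\ .
\]

\textbf{ii.} For every $N\geq3$,
\[
R_N>\frac{1}{252}\,N^{-3/4}\ .
\]
\end{theorem}

\section{Formulas for the distances}

Consider two lines $\ell_j=\ell(\psi_j,\theta_j,\chi_j)$, $j=1,2$. For any quantity
attached to them, a bar denotes the half-sum and a hat the half-difference:
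\[
\bar\theta=\frac{\theta_1+\theta_2}{2}\ ,\qquad
\hat\theta=\frac{\theta_2-\theta_1}{2}\ ,
\]
and so on. We abbreviate $h=\hat\psi$, and introduce two complex numbers
\begin{equation}
\begin{array}{l}
P=e^{i\hat\chi}\bigl(\cos h\,\cos\hat\theta+i\sin h\,\cos\bar\theta\bigr)\ ,\\[.6em]
Q=e^{-i\bar\chi}\bigl(\cos h\,\sin\hat\theta+i\sin h\,\sin\bar\theta\bigr)\ .
\end{array}
\label{PQ}
\end{equation}
In these terms the usual formula for the distance factorizes.

\begin{proposition}
\label{Dist} If $P\neq0$ and $Q\neq0$ then
\begin{equation}
d(\ell_1,\ell_2)=2\,|\sin\arg P|\cdot|\cos\arg Q|\ . \label{dist}
\end{equation}
If $Q=0$, the same holds with the last factor replaced by $1$.
\end{proposition}

\begin{proof}
We have $d(\ell_1,\ell_2)=d(\ell_\ast,U\ell_\ast)$, where $U$ is the rotation given
by the unit quaternion
\[
\begin{array}{rcl}
q&=&e^{-\mathbf{k}\chi_1/2}\,e^{-\mathbf{j}\theta_1/2}\,e^{\mathbf{k}h}\,
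e^{\mathbf{j}\theta_2/2}\,e^{\mathbf{k}\chi_2/2}\\[.5em]
&=&e^{-\mathbf{k}\chi_1/2}\bigl(\cos h\ e^{\mathbf{j}\hat\theta}
+\sin h\ \mathbf{k}\,e^{\mathbf{j}\bar\theta}\bigr)e^{\mathbf{k}\chi_2/2}\ .
\end{array}
\]
If we identify $\mathbb{C}$ with $\mathbb{R}+\mathbb{R}\mathbf{k}$, this reads
$q=P+Q\mathbf{j}$. So the $\mathbf{j}$- and $\mathbf{k}$-components of $q$ are
$q_2=\Re Q$ and $q_3=\Im P$, and $|P|^2+|Q|^2=1$. The standard expression of the
matrix $U$ through $q$ gives
\[
U_{23}+U_{32}=4q_2q_3\ ,\qquad U_{33}=|P|^2-|Q|^2\ .
\]
If $PQ\neq0$, the lines are not parallel, and their distance is
\[
\frac{\bigl|\det[\mathbf{e}_3,U\mathbf{e}_3,U\mathbf{e}_1-\mathbf{e}_1]\bigr|}
{\sqrt{1-U_{33}^2}}=\frac{|U_{32}+U_{23}|}{2|P||Q|}
=2\,\frac{|\Im P|}{|P|}\,\frac{|\Re Q|}{|Q|}\ .
\]
If $Q=0$, then $U=\mathsf{R}_3^{2\arg P}$, and the distance is
$|U\mathbf{e}_1-\mathbf{e}_1|=2|\sin\arg P|$.
\end{proof}

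\vskip .3cm
We will need to know where the first factor in (\ref{dist}) is small. For
$0<c\leq1$ let
\[
f_c(h)=\arg(\cos h+ic\sin h)\ ,\qquad F_c(g)=\arg(c\cos g+i\sin g)
\]
be the continuous branches vanishing at $0$. They are mutually inverse odd
increasing bijections of $\mathbb{R}$, commuting with the shift by $\pi$. For
$0<\sigma<\pi/2$ we have
\begin{equation}
\bigl\{h:|\sin(\eta+f_c(h))|<\sin\sigma\bigr\}
=\bigl(F_c(-\eta-\sigma),F_c(-\eta+\sigma)\bigr)+\pi\mathbb{Z}\ . \label{bad}
\end{equation}
The interval on the right has length
\[
\Lambda_c(\eta,\sigma)=F_c(\eta+\sigma)-F_c(\eta-\sigma)\in(0,\pi)\ .
\]
This is the angle between the two vectors
$\bigl(c\cos(\eta\pm\sigma),\sin(\eta\pm\sigma)\bigr)$. Dividing their scalar
product by their determinant, we find
\begin{equation}
\cot\Lambda_c(\eta,\sigma)=
\frac{\cos2\sigma-(1-c^2)(\cos^2\eta-\sin^2\sigma)}{c\,\sin2\sigma}\ . \label{cot}
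\end{equation}
In particular,
\begin{equation}
\Lambda_c(\eta,\sigma)\leq\Lambda_c(0,\sigma)=2F_c(\sigma)\ . \label{maxlen}
\end{equation}

\section{Solving the $\mathbb{Z}_n$-symmetric problem}

In this section we prove Theorem \ref{Sym}. Throughout, $a=\pi/n$ and $k=\cot a$.

\subsection{The curve $\gamma_n$}

For $0<c\leq1$ the polynomial
\[
\Phi_c(w)=w^2-2ckw-1-k^2(c^{-2}-1)
\]
has one negative root and one positive root. The positive root is
\[
W(c)=ck+\sqrt{1+k^2(c^2+c^{-2}-1)}\ .
\]
Differentiation of $\Phi_c(W(c))=0$ gives
\[
(W-ck)\,W'=k\,(W-kc^{-3})\ .
\]
Since $W(1)=\cot(a/2)>k$, we have $W'(1)>0$. Also $W\to\infty$ as $c\to0$, so $W$
has a minimum inside $(0,1)$. At any critical point $W=kc^{-3}$, and then
$\Phi_c(W)=0$ is the equation (\ref{cubic}) for $x=c^2$. Therefore $W$ strictly
decreases on $(0,c_n]$, strictly increases on $[c_n,1]$, and
\begin{equation}
\min W=W(c_n)=w_n\ . \label{minW}
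\end{equation}

The role of $\Phi_c$ is the following. Suppose that
\begin{equation}
\cos\eta\geq\sin\sigma\,\sqrt{1+k^2c^{-2}}\ . \label{hyp}
\end{equation}
Then (\ref{cot}) gives
\begin{equation}
\cot\Lambda_c(\eta,\sigma)\leq k+\frac{\Phi_c(\cot\sigma)}{2c\cot\sigma}\ .
\label{key}
\end{equation}
Equality in (\ref{hyp}) implies equality in (\ref{key}), and for $c<1$ the converse
holds too.

\vskip .2cm
For $c\in[c_n,1]$ define the angles $\theta,\sigma,\eta\in[0,\pi/2)$ and $h_0$ by
\begin{equation}
\begin{array}{ll}
\cos\theta=c\ ,&\quad\cot\sigma=W(c)\ ,\\[.5em]
\cos\eta=\sin\sigma\,\sqrt{1+k^2c^{-2}}\ ,&\quad h_0=F_c(\sigma-\eta)\ .
\end{array}
\label{curve1}
\end{equation}
The angle $\eta$ exists because $W(c)\geq kc_n^{-3}\geq k/c$. The configuration
$\gamma_n(c)$ consists of the two $\mathbb{Z}_n$-orbits
\begin{equation}
\ell\left(2aj,\theta,\tfrac{\pi}{2}-\eta\right)\ ,\quad
\ell\left(2h_0+2aj,\theta,\tfrac{\pi}{2}+\eta\right)\ ,\qquad j=0,\dots,n-1\ .
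\label{curve2}
\end{equation}
It depends continuously on $c$. We claim that
\begin{equation}
D\bigl(\gamma_n(c)\bigr)=2\sin\sigma=\frac{2}{\sqrt{1+W(c)^2}}\ . \label{Dcurve}
\end{equation}
For $c=1$ all the lines are vertical, and the values of $\psi+\chi$ in the two
orbits differ by $2\sigma=a$. So $\gamma_n(1)=C_{2n}$, and (\ref{Dcurve}) holds.

Let $c<1$. By (\ref{dist}), the distances inside an orbit are
$2\cos\eta\,\sin f_c(aj)$, $0<j<n$. The smallest of them is
$2\cos\eta/\sqrt{1+k^2c^{-2}}=2\sin\sigma$. The distances between the orbits are
$2|\sin(\eta+f_c(h))|$, $h\in h_0+a\mathbb{Z}$. By the equality case of
(\ref{key}), $\Lambda_c(\eta,\sigma)=a$. So the intervals (\ref{bad}) lie exactly
between consecutive points of $h_0+a\mathbb{Z}$, and the smallest of these
distances is again $2\sin\sigma$.

This proves (\ref{Dcurve}), and with it part \textbf{i}. For $n=3$ and $x=c^2$,
formula (\ref{Dcurve}) becomes $D^2=12x/(1+7x+4x^2)$, the function found in
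\cite{OS1}.

\subsection{Arbitrary symmetric configurations}

Let $\mathbf{m}\in M^{2n}$ be invariant under $\mathsf{R}_3^{2a}$, with
$D(\mathbf{m})=2\sin\sigma$, $0<\sigma<\pi/2$. No line of $\mathbf{m}$ is
horizontal, for it would meet its own image. So no tangency point is a pole, and
$\mathbf{m}$ consists of two orbits of $n$ lines. Let $(\theta_j,\chi_j)$, $j=1,2$,
be their coordinates, with
\[
0\leq\theta_1\leq\theta_2<\pi/2\ .
\]
If $\theta_j=0$, we use the freedom in the coordinates to make $\chi_j=\pm\pi/2$,
with either sign at our disposal. Proposition \ref{Dist}, applied to two neighbors
in one orbit, gives
\begin{equation}
|\sin\chi_j|\geq G(\theta_j)\sin\sigma\ ,\qquad\text{where}\quad
G(\theta)=\sqrt{1+k^2/\cos^2\theta}\ . \label{orbit}
\end{equation}
After a reflection, if needed, we can write
\begin{equation}
\chi_1=\frac{\pi}{2}-\eta_1\ ,\qquad\chi_2=\pm\frac{\pi}{2}+\eta_2\ ,\qquad
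|\eta_j|<\frac{\pi}{2}\ . \label{twist}
\end{equation}
We say that the orbits have \textit{equal twists} if the sign is plus, and
\textit{opposite twists} otherwise. When $\theta_1=0$ we choose the coordinates so
that the twists are equal.

\vskip .2cm
Put $c=\cos\bar\theta/\cos\hat\theta$, so that $\cos\bar\theta\leq c\leq1$. The
cosine is even and strictly concave on $(-\frac\pi2,\frac\pi2)$, while $G$ is
increasing and strictly convex on $[0,\frac\pi2)$. Hence, by (\ref{orbit}),
\begin{equation}
\begin{array}{rcl}
\min(\cos\bar\eta,\cos\hat\eta)&\geq&\frac12(\cos\eta_1+\cos\eta_2)\\[.5em]
&\geq&G(\bar\theta)\sin\sigma\ \geq\ \sin\sigma\,\sqrt{1+k^2c^{-2}}\ .
\end{array}
\label{jensen}
\end{equation}
Since $\theta_2\geq\bar\theta$, we also have
\begin{equation}
\cos(\bar\eta+\hat\eta)=\cos\eta_2\geq\sin\sigma\,\sqrt{1+k^2c^{-2}}\ .
\label{eta2}
\end{equation}
For pairs of lines from different orbits, the variable $h$ runs over a full
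progression with difference $a$, and $P\neq0$.

\begin{proposition}
\label{Equal} If the twists are equal, then $D(\mathbf{m})\leq d_n$, with equality
only if $\mathbf{m}$ is congruent to $\gamma_n(c_n)$.
\end{proposition}

\begin{proof}
For lines from different orbits $\hat\chi=\bar\eta$, so
$\arg P=\bar\eta+f_c(h)$. Their distance is at most $2|\sin\arg P|$. So our
progression avoids the set (\ref{bad}) with $\eta=\bar\eta$, which forces
$\Lambda_c(\bar\eta,\sigma)\leq a$. By (\ref{jensen}) we may apply (\ref{key}), and
we get $\Phi_c(\cot\sigma)\geq0$. Hence
\[
\cot\sigma\geq W(c)\geq w_n\ ,
\]
that is, $D(\mathbf{m})\leq d_n$.

In the case of equality $c=c_n<1$, $\Lambda_c(\bar\eta,\sigma)=a$, and (\ref{hyp})
is an equality for $\bar\eta$. Strict concavity and convexity in (\ref{jensen})
give $\eta_1=\eta_2$ and $\theta_1=\theta_2$. Exchanging the orbits if necessary,
we have $\bar\eta\geq0$. The progression must pass through the endpoints of the
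interval (\ref{bad}). Thus, up to a rotation about $\mathbf{e}_3$, we have arrived
at (\ref{curve1}) and (\ref{curve2}).
\end{proof}

\subsection{Can opposite twists do better?}

They cannot even beat the ring. Since $d_n>D(C_{2n})$, the next statement completes
the proof of Theorem \ref{Sym}.

\begin{proposition}
If the twists are opposite, then $D(\mathbf{m})\leq2\sin\frac{\pi}{2n}$.
\end{proposition}

\begin{proof}
Put $\sigma_0=a/2$, $s=\sin\sigma_0\leq\frac12$, and suppose that
$D(\mathbf{m})>2s$.

\vskip .2cm
\textit{The distances.} Let $c'=\sin\hat\theta/\sin\bar\theta$. Since $\theta_1>0$,
we have $\sin(\theta_2-\theta_1)<\sin(\theta_2+\theta_1)$, which means that
$0\leq c'<c$. For lines from different orbits $\hat\chi=\bar\eta-\pi/2$ and
$\bar\chi=\hat\eta$. With $h=g+\pi/2$, formulas (\ref{PQ}) become
\[
P=e^{i\bar\eta}\cos\hat\theta\,(c\cos g+i\sin g)\ ,\qquad
Q=ie^{-i\hat\eta}\sin\bar\theta\,(\cos g+ic'\sin g)\ .
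\]
Let $u(g)=F_c(g)$ and, for $|g|<\pi/2$, let $v(g)=\arctan(c'\tan g)$. Then for
$|g|<\pi/2$ the distance equals
\begin{equation}
2\,|\sin\alpha(g)\,\sin\beta(g)|\ ,\qquad\text{where}\quad
\alpha=\bar\eta+u\ ,\quad\beta=\hat\eta-v\ . \label{ab}
\end{equation}
The function $v$ is odd and non-decreasing, and
\begin{equation}
0\leq v(g)\leq g\leq u(g)<\pi/2\qquad\text{for}\quad0\leq g<\pi/2\ . \label{vgu}
\end{equation}

\textit{Three auxiliary angles.} Define $A,B,B^\ast\in(0,\pi/2]$ by
\[
A=u(\sigma_0)\ ,\quad\cos B=s\sqrt{1+k^2c^{-2}}\ ,\quad
\sin B^\ast=\sqrt{s^2+c^2\cos^2\sigma_0}\ .
\]
Since $\sin\sigma>s$, by (\ref{jensen}) and (\ref{eta2}) the angle $B$ exists, and
\begin{equation}
|\bar\eta|<B\ ,\qquad|\hat\eta|<B\ ,\qquad|\bar\eta+\hat\eta|<B\ . \label{hex}
\end{equation}
Moreover,
\begin{equation}
\sin A\,\sin B^\ast=s\ ,\quad\sigma_0\leq B^\ast\ ,\quad B\leq B^\ast\ ,\quad
A+B\leq\pi/2\ . \label{angles}
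\end{equation}
The first two relations are immediate. The last two follow from the inequality of
the means and the Cauchy inequality, respectively:
\[
\cos^2B+\sin^2B^\ast\geq2s^2+2sk\cos\sigma_0=2s^2+\cos a=1\ ,
\]
\[
\frac{\cos B}{\sin A}=\sqrt{1+k^2c^{-2}}\,\sqrt{s^2+c^2\cos^2\sigma_0}
\geq s+k\cos\sigma_0=\frac1{2s}\geq1\ .
\]

\textit{Two neighboring pairs.} Let $g_0\in(-\frac\pi2,\frac\pi2)$ be the zero of
$\alpha$. By (\ref{ab}), it is not in our progression of values of $g$, so it lies
between two consecutive terms $g_-$ and $g_+=g_-+a$. Put
$A_\pm=\pm\alpha(g_\pm)$. Then $A_\pm>\sigma_0$, because the corresponding
distances are at most $2|\sin A_\pm|$. By (\ref{maxlen}),
\begin{equation}
A_++A_-\leq2A\ . \label{sumA}
\end{equation}
Changing the signs of $\bar\eta$, $\hat\eta$ and $g$ simultaneously preserves the
distance (\ref{ab}) and the conditions (\ref{hex}). So we may assume that
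$A_+\leq A_-$, and then $A_+\leq A$. Define $\tilde g\in[g_-,g_0)$ by
$\alpha(\tilde g)=-A_+$. The values of $u$ at $g_+$ and $\tilde g$ are
$\pm A_+-\bar\eta$, so both points lie in $(-\frac\pi2,\frac\pi2)$, by (\ref{hex})
and (\ref{angles}).

Let $\beta_+=\beta(g_+)$. By (\ref{vgu}), $\beta(g_0)$ lies between $\hat\eta$ and
$\hat\eta+\bar\eta$, so $\beta_+\leq\beta(g_0)<B^\ast$. On the other hand,
$\sin A_+|\sin\beta_+|>s$ gives $|\beta_+|>B^\ast$. Thus $\beta_+<-B^\ast$. It
follows that $v(g_+)=\hat\eta-\beta_+>0$, so $g_+>0$ and $g_->-a>-\pi/2$. In
particular, $\beta_-=\beta(g_-)$ is defined. We claim that
\begin{equation}
|\beta_+|+|\beta_-|\leq2B^\ast\ . \label{sumB}
\end{equation}
As $\beta_+<0$, we have to bound $\beta_--\beta_+$ and $-\beta_--\beta_+$.

\vskip .2cm
\textit{The difference.} We have $\beta_--\beta_+=v(g_+)-v(g_-)$. If $g_-\leq0$,
this is at most $g_+-g_-=2\sigma_0\leq2B^\ast$, by (\ref{vgu}). If $g_->0$, it is at
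most
\[
g_+\leq u(g_-)+2\sigma_0=-\bar\eta-A_-+2\sigma_0<B+\sigma_0\leq2B^\ast\ .
\]

\textit{The sum.} Let us check that
\begin{equation}
v(g_+)+v(\tilde g)\leq\max\bigl(0,\,u(g_+)+u(\tilde g)\bigr)=\max(0,-2\bar\eta)\ .
\label{vsum}
\end{equation}
For $\tilde g\geq0$ this follows from (\ref{vgu}), and for $\tilde g\leq-g_+$ the
left hand side is non-positive. In the remaining case let $T=\tan g_+$ and
$T'=\tan|\tilde g|$. Then $0<T'<T$, and $TT'<1$ because
$g_++|\tilde g|\leq a<\pi/2$. The two sums in (\ref{vsum}) lie in $[0,\frac\pi2)$,
and their tangents are
\[
\frac{c'(T-T')}{1+c'^2TT'}\qquad\text{and}\qquad\frac{c\,(T-T')}{c^2+TT'}\ .
\]
The first is the smaller one, since
\[
c\,(1+c'^2TT')-c'(c^2+TT')=(1-cc')(c-c'TT')>0\ .
\]
So (\ref{vsum}) holds, and
\[
\beta_++\beta_-\geq\beta_++\beta(\tilde g)
\geq2\min(\hat\eta,\hat\eta+\bar\eta)>-2B^\ast\ .
\]
This proves (\ref{sumB}).

\vskip .2cm
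Finally, we multiply the distances (\ref{ab}) at $g_+$ and $g_-$, and use the
inequality $\sin p\,\sin p'\leq\sin^2\frac{p+p'}{2}$. By (\ref{sumA}), (\ref{sumB})
and (\ref{angles}),
\[
s^2<\sin A_+\sin A_-\,\sin|\beta_+|\sin|\beta_-|\leq\sin^2A\,\sin^2B^\ast=s^2\ ,
\]
a contradiction.
\end{proof}

\section{Generalization to many cylinders}

We now drop the symmetry and prove Theorem \ref{Main}. We first construct a set of
integer points, then turn it into lines, and then estimate the two factors in
(\ref{dist}).

\subsection{A dyadic set}

For $\xi=(x,y,z)$ and $\xi'=(x',y',z')$ in $\mathbb{Z}^3$ let
\[
\Omega(\xi,\xi')=z'-z+xy'-x'y\ .
\]

\begin{proposition}
\label{Dyadic} For every $m\in\{1,2,4,\dots\}$ there is a set $E_m$ of $m^3$ integer
points $(x,y,z)$, with $0\leq x,y<m$ and $0\leq z<m^2$, such that
\[
\Omega(\xi,\xi')\not\equiv0\pmod{m^2}\qquad
\text{for all distinct }\ \xi,\xi'\in E_m\ .
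\]
\end{proposition}

\begin{proof}
Let $E_1=\{(0,0,0)\}$, and suppose that $E_m$ is constructed. To a point
$\xi=(x,y,z)\in E_m$ and a triple of digits $b=(b_1,b_2,b_3)\in\{0,1\}^3$ we assign
the point
\[
\xi_b=\bigl(b_1+2x,\ \ b_2+2y,\ \ b_1+b_2+b_1b_2+2b_3+2(b_2x-b_1y)+4z\bigr)\ ,
\]
with the last coordinate reduced modulo $4m^2$. Take two different pairs $(\xi,b)$
and $(\xi',b')$.

Suppose that $(b_1,b_2)\neq(b_1',b_2')$, and put $\delta_j=b_j+b_j'$. Then
\[
\Omega(\xi_b,\xi'_{b'})\equiv\delta_1+\delta_2+\delta_1\delta_2\equiv1\pmod2\ ,
\]
because at least one of $\delta_1,\delta_2$ is odd.

Suppose that $(b_1,b_2)=(b_1',b_2')$. The first two coordinates contribute to
$\Omega$ the amount
\[
2b_1(y'-y)-2b_2(x'-x)+4(xy'-x'y)\ .
\]
The terms with $b_1,b_2$ cancel against those from the third coordinate, so
\[
\Omega(\xi_b,\xi'_{b'})\equiv2(b_3'-b_3)+4\,\Omega(\xi,\xi')\pmod{4m^2}\ .
\]
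If $b_3\neq b_3'$, this is not divisible by $4$. If $b_3=b_3'$, then
$\xi\neq\xi'$, and it is not divisible by $4m^2$, by the induction hypothesis.

In all cases $\Omega(\xi_b,\xi'_{b'})\not\equiv0\pmod{4m^2}$. In particular, the
$8m^3$ points $\xi_b$ are distinct. They form $E_{2m}$.
\end{proof}

\vskip .3cm
We will use only the following consequence:
\begin{equation}
1\leq|\Omega(\xi,\xi')|\leq2m^2-1\qquad\text{for distinct }\ \xi,\xi'\in E_m\ .
\label{Om}
\end{equation}

\subsection{The comb}

Let $L\geq m$ and $\varepsilon=\frac{1}{6L}$. For $\xi=(x,y,z)\in E_m$ we put
\begin{equation}
t=\frac xm\ ,\quad Y=\frac{\varepsilon y}{m}\ ,\quad Z=\frac{\varepsilon z}{m^2}\ ,
\qquad\varkappa=\frac{Z+tY}{1+t^2}\ ,\quad\lambda=\frac{tZ-Y}{1+t^2}\ .
\label{par}
\end{equation}
Then $0\leq t<1$, $0\leq\varkappa\leq2\varepsilon$, $|\lambda|\leq\varepsilon$, and
\begin{equation}
Z=\varkappa+t\lambda\ ,\qquad Y=t\varkappa-\lambda\ . \label{inv}
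\end{equation}
Our configuration $\mathbf{m}$ consists of the $m^3L$ lines
\begin{equation}
\ell\Bigl(2\arctan t,\ \frac\pi2-\lambda,\
\frac7{10}+3\varepsilon j+\varkappa\Bigr)\ ,\qquad
\xi\in E_m\ ,\ \ j=0,\dots,L-1\ . \label{lines}
\end{equation}
In words, the lines are almost horizontal. Their directions lie on $m$ short
meridian arcs crossing the equator; these are the teeth of the comb. For all the
lines $\frac7{10}\leq\chi\leq\frac65$.

\vskip .2cm
Take two of the lines, with labels $(\xi_1,j_1)\neq(\xi_2,j_2)$. For them
\[
\tan h=\frac{t_2-t_1}{1+t_1t_2}\ ,\qquad|h|<\frac\pi4\ ,
\]
and (\ref{PQ}) reads
\[
P=e^{i\hat\chi}\bigl(\cos h\,\cos\hat\lambda+i\sin h\,\sin\bar\lambda\bigr)\neq0\ ,
\]
\[
Q=e^{-i\bar\chi}\,V\ ,\qquad
V=-\cos h\,\sin\hat\lambda+i\sin h\,\cos\bar\lambda\ .
\]
We have $|\bar\lambda|+|\hat\lambda|=\max(|\lambda_1|,|\lambda_2|)\leq\varepsilon$,
so $|\sin\hat\lambda|\leq\sin(\varepsilon-|\bar\lambda|)$, and similarly with
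$\hat\lambda$ and $\bar\lambda$ exchanged. Hence
\begin{equation}
|\sin\hat\lambda|\leq\varepsilon\cos\bar\lambda\ ,\qquad
|\sin\bar\lambda|\leq\varepsilon\cos\hat\lambda\ . \label{small}
\end{equation}

\subsection{The two factors}

The second factor in (\ref{dist}) is controlled by the shape of the comb alone.

\begin{proposition}
\label{Second} Either $Q=0$, or $|\cos\arg Q|>\frac13$.
\end{proposition}

\begin{proof}
If $t_1=t_2$, then $V$ is real. So either $Q=0$, or
\[
|\cos\arg Q|=\cos\bar\chi\geq\cos\tfrac65>\tfrac13\ .
\]
If $t_1\neq t_2$, then $|\tan h|\geq\frac1{2m}\geq3\varepsilon$, and (\ref{small})
gives $|\Re V|\leq\frac13|\Im V|$, with $\Im V\neq0$. So
$\arg V\equiv\frac\pi2+\nu\pmod\pi$, where $|\nu|\leq\frac13$. The angle
$\bar\chi-\nu$ lies in $[\frac{11}{30},\frac{23}{15}]\subset(0,\frac\pi2)$, and
therefore
$|\cos\arg Q|=\sin(\bar\chi-\nu)\geq\sin\frac{11}{30}>\frac13$.
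\end{proof}

\vskip .3cm
The first factor is where the set $E_m$ enters.

\begin{proposition}
\label{First} We have $|\sin\arg P|>\dfrac{1}{28\,m^2L}$.
\end{proposition}

\begin{proof}
An argument of $P$ is
\[
\alpha=\hat\chi+\arctan(\mu\tan h)\ ,\qquad\text{where}\quad
\mu=\frac{\sin\bar\lambda}{\cos\hat\lambda}\ .
\]
By (\ref{small}), $|\mu|\leq\varepsilon$, and so
\[
|\mu-\bar\lambda|\leq|\mu|(1-\cos\hat\lambda)+|\sin\bar\lambda-\bar\lambda|
\leq\frac{\varepsilon^3}{2}+\frac{\varepsilon^3}{6}\ .
\]
Since $|\tan h|\leq1$ and $|\arctan p-p|\leq|p|^3/3$, we obtain
\[
\alpha=\frac32\,\varepsilon\,(j_2-j_1)+\hat\varkappa+\bar\lambda\tan h+\Delta\ ,
\qquad|\Delta|\leq\varepsilon^3\leq\frac{\varepsilon}{36m^2}\ .
\]
By (\ref{inv}),
\[
\begin{array}{rcl}
2(1+t_1t_2)(\hat\varkappa+\bar\lambda\tan h)
&=&(\varkappa_2-\varkappa_1)(1+t_1t_2)+(\lambda_1+\lambda_2)(t_2-t_1)\\[.5em]
&=&Z_2-Z_1+t_1Y_2-t_2Y_1\\[.5em]
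&=&\varepsilon\,m^{-2}\,\Omega(\xi_1,\xi_2)\ .
\end{array}
\]
Thus
\[
\alpha=\frac32\,\varepsilon\,(j_2-j_1)+\alpha_0\ ,\qquad
\alpha_0=\frac{\varepsilon\,\Omega(\xi_1,\xi_2)}{2m^2(1+t_1t_2)}+\Delta\ .
\]
The upper bound in (\ref{Om}), which also holds for $\xi_1=\xi_2$, gives
$|\alpha_0|\leq\varepsilon$. Hence $|\alpha|\leq\frac32\varepsilon L=\frac14$.

If $j_1\neq j_2$, then $|\alpha|\geq\varepsilon/2$. If $j_1=j_2$, then
$\xi_1\neq\xi_2$, and the lower bound in (\ref{Om}) gives
\[
|\alpha|\geq\frac{\varepsilon}{4m^2}-\frac{\varepsilon}{36m^2}
=\frac{2\varepsilon}{9m^2}=\frac{1}{27\,m^2L}\ .
\]
So this last bound holds in both cases. It remains to note that
$|\sin\alpha|\geq\frac{95}{96}|\alpha|$ for $|\alpha|\leq\frac14$.
\end{proof}

\vskip .3cm
\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{Dist}, \ref{Second} and \ref{First}, any two lines
(\ref{lines}) with different labels are at distance greater than
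\[
2\cdot\frac{1}{28\,m^2L}\cdot\frac13=\frac{1}{42\,m^2L}\ .
\]
This is part \textbf{i}.

Given $N\geq3$, let $m$ be the power of two with $\frac12N^{1/4}<m\leq N^{1/4}$, and
let $L=\lceil N/m^3\rceil$. Then $L\geq m$, $m^3L\geq N$, and
\[
m^2L\leq\frac Nm+m^2\leq3N^{3/4}\ .
\]
Keep any $N$ of the lines (\ref{lines}). For them $D>\frac1{126}N^{-3/4}$, and
(\ref{rD}) gives $R_N>D/2>\frac1{252}N^{-3/4}$.
\end{proof}

\section{Conclusion}

We have seen that the configuration $C_{\mathfrak{m}}$ of \cite{OS1} is the first
member of an explicit series $\gamma_n(c_n)$, each member of which is the unique
optimum in its symmetry class. In particular, six cylinders of radius greater than
$r_{\mathfrak{m}}$, if they exist, have no symmetry of order three. We have not
decided whether $R_6=r_3$, or whether $R_8=r_4$. For ten cylinders the symmetric
optimum is already not global: $r_5\approx0.481$, while
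$R_{10}\geq\rho_9\approx0.520$ by \cite{MRS}.

\vskip .2cm
For many cylinders the ring has the wrong order of magnitude. Theorem \ref{Main}
and the area bound recalled in the introduction give
\[
\frac{1}{252}\,N^{-3/4}<R_N\leq\mathrm{const}\cdot N^{-2/3}\ .
\]
We have not optimized the constant $\frac1{252}$, and with it our bound overtakes
the ring only for very large $N$. The true order of $R_N$ remains unknown.

\end{document}
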